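# The sharp modulus of continuity of the intersection number of integrable quadratic differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šarić and Shima proved that the intersection number of the horizontal foliations of two integrable holomorphic quadratic differentials is continuous in the $L^1$-norm. We prove that on the unit ball it is uniformly continuous, with modulus of order $\sqrt{\delta\log(1/\delta)}$ and one constant for all hyperbolic Riemann surfaces. This modulus is optimal. We also show that continuity persists when one of the two sequences is merely bounded and locally uniformly convergent. As an application, the mapping by heights is Hölder continuous, with a constant depending only on the dilatation.

## 1. Introduction

Let $X=\mathbb D/\Gamma$ be any hyperbolic Riemann surface, with covering group $\Gamma$. Let $A(X)$ be the space of holomorphic quadratic differentials with $\|\varphi\|=\int_X|\varphi|<\infty$. The horizontal foliation of $\varphi\in A(X)$ straightens to a measured geodesic lamination $\mu_\varphi$, with $\mu_0=0$. We write $i(\varphi,\psi)$ for the geometric intersection number $i(\mu_\varphi,\mu_\psi)$.

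### Previous results

On a surface of finite type, continuity of the intersection number is classical [R, B]. There are Lipschitz estimates in Dehn–Thurston coordinates [LS], and Minsky [M, Lemma 5.1] proved that $i(\varphi,\psi)^2\le\|\varphi\|\|\psi\|$.

Šarić and Shima [ŠS] extended Minsky's inequality to arbitrary $X$. Their main theorem states that $i:A(X)\times A(X)\to\mathbb R$ is jointly continuous for the $L^1$-norm. To my knowledge this is the strongest continuity result known for arbitrary surfaces. Subsequent work in this setting treats extremal maps [Š3] and the realization of filling pairs [SaŠ].

The theorem of [ŠS] gives no rate. When $A(X)$ is infinite-dimensional, it does not give uniform continuity on the unit ball either.

### New results

Put $\Theta(\delta)=\sqrt{\delta\log(2e/\delta)}$ for $0<\delta\le2$, and $\Theta(0)=0$.

**Theorem A.** *There is an absolute constant $C$ such that, for every $X$ and all $\varphi,\varphi',\psi\in A(X)$ with $\varphi\ne\varphi'$,*

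$$
|i(\varphi,\psi)-i(\varphi',\psi)|^2\le C\,\|\psi\|\,\|\varphi-\varphi'\|\,\log\frac{e(\|\varphi\|+\|\varphi'\|)}{\|\varphi-\varphi'\|}. \tag{1}
$$

*In particular, on the unit ball of $A(X)$,*

$$
|i(\varphi,\psi)-i(\varphi',\psi')|\le C\,\Theta(\|\varphi-\varphi'\|)+C\,\Theta(\|\psi-\psi'\|).
$$

*This modulus is optimal. For every $\delta\in(0,1)$ there are $\varphi,\varphi',\psi$ in the unit ball of $A(\mathbb D)$ with*

$$
\|\varphi-\varphi'\|\le\delta,\qquad i(\varphi',\psi)-i(\varphi,\psi)=\frac1{3\pi}\sqrt{\delta\log(1/\delta)}. \tag{2}
$$

Thus $i$ is Hölder continuous on bounded sets with every exponent below $1/2$, uniformly in $X$, and in general not with exponent $1/2$.

The second theorem weakens the hypothesis of [ŠS]. Write $\varphi_n\rightharpoonup\varphi$ if $\sup_n\|\varphi_n\|<\infty$ and $\varphi_n\to\varphi$ locally uniformly.

**Theorem B.** *Let $\psi_n\rightharpoonup\psi$ in $A(X)$. Then $i(\varphi_n,\psi_n)\to i(\varphi,\psi)$ for every sequence $\varphi_n\rightharpoonup\varphi$ if and only if $\|\psi_n-\psi\|\to0$.*

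A quasiconformal map $f:X\to Y$ induces the *mapping by heights* $f_\#:A(X)\to A(Y)$, recalled in §8.

**Corollary C.** *If $f$ is $K$-quasiconformal and $\|\varphi\|,\|\varphi'\|\le1$, then*

$$
\|f_\#\varphi-f_\#\varphi'\|\le CK\,\Theta(\|\varphi-\varphi'\|)^{1/2},
$$

*where $C$ is an absolute constant.*

The proofs of Theorems A and B treat all Fuchsian covering groups at once and do not use the results of [ŠS]. The idea is as follows. A leaf of $\psi$ crosses the leaves of $\varphi$ inefficiently because it forms bigons with them. We shortcut these bigons along the leaves of $\varphi$ and measure the new paths with $\varphi'$ (§4). The error depends on how heavily the shortcuts use each point. A conformal mapping argument bounds this congestion by a logarithm (§5).

## 2. Preliminaries

The letters $C,c$ denote positive absolute constants that may change from line to line. Objects on $X$ and their lifts to $\mathbb D$ have the same names. The hyperbolic metric is $\lambda=2|dz|/(1-|z|^2)$, with distance $d$ and balls $B(z,R)\subset\mathbb D$. A product of two conformal metrics is regarded as an area element.

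**Leaves.** Let $q\in A(X)\setminus\{0\}$. A *leaf* of $q$ is a maximal horizontal trajectory in $\mathbb D$ that does not run into a zero. This excludes only countably many trajectories. We use two classical facts.

* **(F1)** Every leaf is a properly embedded line in $\mathbb D$, and its two ends converge to distinct points of $\partial\mathbb D$ (Marden and Strebel [MS2]).
* **(F2)** A smooth arc in $\mathbb D$ that avoids the zeros and is transverse to the horizontal direction meets each leaf at most once. This is a standard consequence of the argument principle; compare [St, §14].

Put $|dv_q|=|\operatorname{Im}(\sqrt q\,dz)|$. The set of leaves carries the transverse measure $m_q$, which is $\sigma$-finite, nonatomic and $\Gamma$-invariant. For a smooth arc $s$ and a Borel function $F\ge0$, computing in natural parameters gives

$$
\int_sF\,|dv_q|=\int\sum_{z\in s\cap\ell}F(z)\,dm_q(\ell),\qquad
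\int\!\!\int_\ell F\,|dz|\,dm_q(\ell)=\int_{\mathbb D}F\,|q|^{1/2}\,dx\,dy. \tag{3}
$$

By the first formula, almost every leaf misses the endpoints of a given compact smooth arc and meets the arc transversally in a finite set.

Define

$$
J(\varphi,\psi)=|dv_\varphi\wedge dv_\psi|=\Big|\operatorname{Im}\sqrt{\varphi\bar\psi}\Big|\,dx\,dy\le|\varphi\psi|^{1/2}.
$$

We write $\ell$ for leaves of $\varphi$ and $\gamma$ for leaves of $\psi$. By (3),

$$
\iint\sum_{z\in\ell\cap\gamma}F(z)\,dm_\varphi(\ell)\,dm_\psi(\gamma)
=\int\!\!\int_\gamma F\,|dv_\varphi|\,dm_\psi(\gamma)=\int_{\mathbb D}F\,J(\varphi,\psi). \tag{4}
$$

**Unfolding.** Suppose $\Gamma$ preserves a $\sigma$-finite measure on a space $Z$ that has an equivariant Borel map to $\mathbb D$. Then $Z$ has a Borel fundamental set. The integral of an invariant nonnegative function over a fundamental set does not depend on the set, and is written $\int_{Z/\Gamma}$.

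We apply this to spaces of pairs consisting of an object and a point on it. The integral can then be computed by restricting either the object or the point to a fundamental set. We call this *unfolding*; it is a form of the mass transport principle.

**Intersection numbers.** Two leaves are *linked* if their four endpoints are distinct and alternate on $\partial\mathbb D$. The lift of $\mu_q$ is the image of $m_q$ under the map sending a leaf to the geodesic with the same endpoints. The intersection number is the product measure of the pairs of crossing geodesics, modulo $\Gamma$; this is the definition in [ŠS, §5]. Hence

$$
i(\varphi,\psi)=(m_\varphi\times m_\psi)\big(\{\text{linked pairs}\}/\Gamma\big).
$$

It is symmetric, and $i(t\varphi,\psi)=\sqrt t\,i(\varphi,\psi)$ for $t>0$.

**Two pointwise inequalities.** For complex numbers $A,B$, the product of the two numbers $|\sqrt A\pm\sqrt B|$ is $|A-B|$, and the larger is at least $|B|^{1/2}$. So the smaller is at most $|A-B|^{1/2}$, and also at most $|A-B|/|B|^{1/2}$. With $\eta=\varphi'-\varphi$, it follows that

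$$
|dv_{\varphi'}|\le|dv_\varphi|+|\eta|^{1/2},\qquad
J(\varphi,\varphi')\le\min\big(|\eta|,\ |\varphi\eta|^{1/2}\big). \tag{5}
$$

## 3. The intersection number as an average height

We first deal with leaves that share an endpoint. The stabilizer $\Gamma_\xi$ of a point $\xi\in\partial\mathbb D$ is trivial or infinite cyclic.

**Lemma 1.** *Let $q\in A(X)\setminus\{0\}$. If the leaves of $q$ ending at $\xi$ have positive measure, then $\Gamma_\xi$ is infinite and almost all of these leaves are $\Gamma_\xi$-invariant.*

*Proof.* We sort the leaves by their $|q|^{1/2}$-length.

*Finite length.* The function $\varrho(z)=\big(|z-\xi|\log(4/|z-\xi|)\big)^{-1}$ lies in $L^2(\mathbb D)$. By (3), $\int_\ell\varrho^2|q|^{-1/2}|dz|<\infty$ for almost every $\ell$. If such a leaf has finite length, then $\int_\ell\varrho\,|dz|<\infty$ by Cauchy–Schwarz, so it cannot end at $\xi$.

*Infinite length in exactly one direction.* Let $Z_k\subset X$ be the image of the set of points on such leaves whose distance along the leaf from its finite end lies in $(k,k+1]$. These sets are disjoint. They have equal $|q|$-area, because translation along leaves preserves area. Since $\|q\|<\infty$, they are null.

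*Infinite length in both directions.* Let $V$ be the union of such leaves that end at $\xi$. Let $z\mapsto z(t)$ be the unit-speed flow on $V$ towards $\xi$. A leaf has two endpoints, so $V/\Gamma_\xi\to X$ is at most two-to-one. The flow therefore preserves a finite measure on $V/\Gamma_\xi$.

By Poincaré recurrence, for almost every $z\in V$ and for each sign, there are $t_k\to\pm\infty$ and $g_k\in\Gamma_\xi$ with $d(z(t_k),g_kz)\to0$. Both endpoints of the leaf $\ell$ through $z$ are then limit points of $\Gamma_\xi$. Hence $\Gamma_\xi$ is generated by a hyperbolic element $g$, and $\ell$ joins its fixed points.

Suppose $g\ell\ne\ell$. The leaves $g^j\ell$ have the same endpoints, and each lies on the same side of its predecessor. So the open region between $g^{-1}\ell$ and $g\ell$ is a neighbourhood of $z$ that meets no $g^j\ell$ with $j\ne0$. But $g_k^{-1}z(t_k)\to z$, and $g_k\ne1$ for large $k$ because $\ell$ is proper. This is a contradiction. ∎

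From now until the end of §5, $\varphi$ and $\psi$ are nonzero. Put $\chi(n)=1/n$ for odd $n$, and $\chi(n)=0$ if $n$ is even or infinite. Let $n(z)$ be the number of points in which the leaves of $\varphi$ and $\psi$ through $z$ meet.

**Lemma 2.** *We have $i(\varphi,\psi)=\int_X\chi(n(z))\,J(\varphi,\psi)$. In particular,*

$$
i(\varphi,\psi)\le\int_XJ(\varphi,\psi)\le\int_X|\varphi\psi|^{1/2},\qquad i(\varphi,-\varphi)=\|\varphi\|. \tag{6}
$$

*Proof.* By (4), almost every pair $(\ell,\gamma)$ has only transverse intersections. If such a pair has no common endpoint, then $\ell\cap\gamma$ is compact, hence finite. Its cardinality is odd exactly when the pair is linked.

The set $\Xi$ of points at which a positive measure of $\varphi$-leaves end is countable. By Fubini, for almost every pair any common endpoint lies in $\Xi$. By Lemma 1, almost every pair with common endpoint $\xi\in\Xi$ is invariant under the infinite group $\Gamma_\xi$. Its intersection is then empty or infinite.

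So, up to a null set, the linked pairs are exactly those with a finite odd number of intersection points. Give each of these points the weight $1/n$, and apply (4) and unfolding. For $\psi=-\varphi$ we have $J=|\varphi|$, and $n=1$ by (F2). ∎

For $x,y\in\mathbb D$ define the *height*

$$
h_\varphi(x,y)=m_\varphi\{\ell:\ \ell\text{ separates }x\text{ from }y\}.
$$

This is a pseudometric. By (3), it is at most $\int|dv_\varphi|$ along any piecewise smooth path from $x$ to $y$. In particular it is continuous. For an arc $s$ with endpoints $x,y$ we put $h_\varphi(s)=h_\varphi(x,y)$.

We now average over long segments of $\psi$-leaves. Fix $T\ge1$, and parametrize each leaf $\gamma$ by $|\psi|^{1/2}$-length on an interval $(t_-,t_+)$, possibly unbounded. Let $\kappa_T^\gamma$ be the image of the measure $dt/T$ on $\mathbb R$ under

$$
t\longmapsto\gamma\big([t,t+T]\cap[t_-+1/T,\ t_+-1/T]\big),
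$$

with empty and one-point segments discarded. This measure does not depend on the parametrization. It has two properties:

* The segments containing a given point of $\gamma$ have mass at most $1$.
* The segments containing a given compact subarc of $\gamma$ have mass tending to $1$ as $T\to\infty$.

The measure $d\kappa_T^\gamma(s)\,dm_\psi(\gamma)$ on segments is $\Gamma$-invariant. Write $\langle\cdot\rangle_T$ for integration against it modulo $\Gamma$. For every invariant conformal metric $\varrho$, unfolding and the first property give

$$
\Big\langle\int_s\varrho\Big\rangle_T\le\int_X\varrho\,|\psi|^{1/2}. \tag{7}
$$

**Lemma 3.** *As $T\to\infty$, $\langle h_\varphi(s)\rangle_T\to i(\varphi,\psi)$.*

*Proof.* Let $n_s(z)$ be the number of points in which the $\varphi$-leaf through $z$ meets $s$. By (3), $h_\varphi(s)=\int_s\chi(n_s(z))\,|dv_\varphi|$. Unfolding gives

$$
\langle h_\varphi(s)\rangle_T=\int_X\Big(\int_{s\ni z}\chi(n_s(z))\,d\kappa_T^{\gamma}(s)\Big)J(\varphi,\psi),
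$$

where $\gamma$ is the $\psi$-leaf through $z$. As $s$ exhausts $\gamma$ we have $\chi(n_s(z))\to\chi(n(z))$, also when $n(z)=\infty$. By the two properties above, the inner integral is at most $1$ and tends to $\chi(n(z))$. Apply dominated convergence and Lemma 2. ∎

## 4. Shortcutting bigons

A *bigon* on a $\varphi$-leaf $\ell$ is a pair $(a,b)$ of the following kind. The arc $b$ is a compact arc of a $\psi$-leaf that meets $\ell$ exactly at its two endpoints, and does so transversally. The arc $a\subset\ell$ joins these endpoints, which we call the *corners*.

Let $\nu_\ell$ be the measure on the bigons on $\ell$ obtained by counting those with $b\subset\gamma$ and integrating against $dm_\psi(\gamma)$. Then $d\mathfrak m=d\nu_\ell\,dm_\varphi(\ell)$ is an invariant measure on the set $\mathcal B$ of all bigons.

Let $\omega$ be a positive continuous invariant conformal metric, and put $|b|_\omega=\int_b\omega$. A bigon *surrounds* $w$ if $w$ is an interior point of $a$. For $w\in\ell$ define the *congestion*

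$$
N(w)=\int_{\{(a,b)\text{ surrounds }w\}}\frac{d\nu_\ell(a,b)}{|b|_\omega}.
$$

It depends only on $\varphi$, $\psi$ and $\omega$.

**Proposition 4.** *Let $\varphi'\in A(X)$, $\eta=\varphi'-\varphi$ and $\tau>0$. Then*

$$
i(\varphi',\psi)-i(\varphi,\psi)\le\int_X|\eta\psi|^{1/2}+\tau\int_X\omega|\psi|^{1/2}+\frac2\tau\int_XN\,J(\varphi,\varphi'). \tag{8}
$$

*Proof.* We may assume $\varphi'\neq0$. Call a bigon *good* if $\int_a|dv_{\varphi'}|\le\tau|b|_\omega$, and *bad* otherwise. Let $E\subset\mathbb D$ be the set of corners of bad bigons. Each bigon has two corners, so (4) and unfolding give

$$
\int_{E/\Gamma}J(\varphi,\psi)\le2\,\mathfrak m(\{\text{bad bigons}\}/\Gamma)
\le\frac2\tau\int_{\mathcal B/\Gamma}\frac{\int_a|dv_{\varphi'}|}{|b|_\omega}\,d\mathfrak m
=\frac2\tau\int_XN\,J(\varphi,\varphi'). \tag{9}
$$

In the last step we unfolded with respect to the point $w\in a$.

We claim that every compact segment $s$ of a $\psi$-leaf satisfies

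$$
h_{\varphi'}(s)\le h_\varphi(s)+\int_s|\eta|^{1/2}+\tau\int_s\omega+\int_{s\cap E}|dv_\varphi|. \tag{10}
$$

Let $x,y$ be the endpoints of $s$. Consider only those leaves $\ell$ of $\varphi$ that miss $x$ and $y$ and meet $s$ transversally in a finite set. This discards a null set of leaves. Let $H_\ell$ be the component of $\mathbb D\setminus\ell$ that does not contain $y$. Any two of the sets $H_\ell$ are nested or disjoint. The same therefore holds for the family of all components of all the sets $s\cap H_\ell$.

A component of $s\cap H_\ell$ that does not contain $x$ is the interior of the side $b$ of a bigon on $\ell$. Call the component good if this bigon is good. Its endpoints are then at $h_{\varphi'}$-distance at most $\tau|b|_\omega$, since $a$ joins them.

Let $U$ be the union of the good intervals, and let $I$ be a component of $U$. A compact subinterval of $I$ is covered by finitely many good intervals. These are nested or disjoint, so it lies in one of them. Thus $I$ is exhausted by good intervals, and continuity gives $h_{\varphi'}(I)\le\tau\int_I\omega$.

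The triangle inequality now gives, for any finitely many components $I_1,\dots,I_k$ of $U$,

$$
h_{\varphi'}(s)\le\tau\int_s\omega+\int_{s\setminus(I_1\cup\dots\cup I_k)}|dv_{\varphi'}|.
$$

Exhausting $U$ and using (5), we obtain

$$
h_{\varphi'}(s)\le\tau\int_s\omega+\int_s|\eta|^{1/2}+\int_{s\setminus U}|dv_\varphi|.
$$

With respect to $|dv_\varphi|$, almost every $z\in s\setminus U$ lies on one of the leaves $\ell$ under consideration. It is then an endpoint of exactly one component of $s\cap H_\ell$. There are three cases.

1. The component contains $x$. This happens for exactly one point of $s\cap\ell$ if $\ell$ separates $x$ from $y$, and for none otherwise. By (3), such points have measure at most $h_\varphi(s)$.
2. The component is good. Since $z\notin U$, the point $z$ is an endpoint of a component of $U$. There are only countably many such points.
3. The component belongs to a bad bigon. Then $z\in E$.

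This proves (10).

Apply $\langle\cdot\rangle_T$ to (10). The two middle terms on the right are bounded by (7). In the same way, the average of the last term is at most $\int_{E/\Gamma}J(\varphi,\psi)$. Let $T\to\infty$ and use Lemma 3 and (9). ∎

## 5. The congestion is logarithmic

Call $\omega=W\lambda$ *slowly varying* if $W>0$ and

$$
|\log W(z)-\log W(z')|\le\tfrac34\,d(z,z')\qquad(z,z'\in\mathbb D).
$$

Any constant in $(\frac12,1)$ could replace $\frac34$. The lower bound is needed in Lemma 5 and the upper bound in Proposition 6.

**Lemma 5.** *Let $\sigma\ge0$ be an area element on $X$ with $0<\int_X\sigma<\infty$. There is an invariant slowly varying metric $\omega$ with $\int_X\omega^2\le C\int_X\sigma$ and the following property. If $q$ is a holomorphic quadratic differential and $|q|\le\sigma$ on $B(z,1)$, then $|q|\le\omega^2$ at $z$.*

*Proof.* Put

$$
W(z)^2=C_0\int_{\mathbb D}e^{-\frac32d(z,z')}\,\sigma(z').
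$$

By unfolding,

$$
\int_XW^2\lambda^2=2\pi C_0\int_0^\infty e^{-3t/2}\sinh t\,dt\cdot\int_X\sigma<\infty .
$$

The triangle inequality then shows that $W$ is finite everywhere and that $W\lambda$ is slowly varying. The mean value inequality gives $|q(z)|\le C\lambda(z)^2\int_{B(z,1)}|q|$. This yields the last property if the absolute constant $C_0$ is large enough. ∎

**Proposition 6.** *Let $\omega$ be slowly varying, with $|\varphi|\le\omega^2$ and $|\psi|\le\omega^2$ on $\mathbb D$. Let $w$ lie on a leaf $\ell$ of $\varphi$, and put $\varepsilon=\varepsilon(w)=|\varphi(w)|^{1/2}/\omega(w)\in(0,1]$.*

*(a) We have $N(w)\le C\log(e/\varepsilon)$.*

*(b) For all $\varepsilon_0,\alpha>0$ there are $R,\theta>0$, depending only on $\varepsilon_0$ and $\alpha$, such that $N(w)\le\alpha$ whenever $\varepsilon\ge\varepsilon_0$ and $|\psi|^{1/2}\le\theta\omega$ on $B(w,R)$.*

*Proof.* Assume throughout that $|\psi|^{1/2}\le\theta\omega$ on $B(w,R)$, where $R\ge1$. For (a) we take $\theta=R=1$.

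**Step 1: a length–area inequality.** Let $\mathcal F$ be a family of bigons on $\ell$. Let $\varrho$ be a Borel conformal metric with $\int_b\varrho\ge1$ for almost all members of $\mathcal F$. By Cauchy–Schwarz, $1/|b|_\omega\le\int_b\varrho^2/\omega$. The sides $b$ that lie on a given leaf $\gamma$ have disjoint interiors. Hence (3) gives

$$
\int_{\mathcal F}\frac{d\nu_\ell}{|b|_\omega}\le\int_{\mathbb D}\varrho^2\,\frac{|\psi|^{1/2}}{\omega}. \tag{11}
$$

**Step 2: a flat disc around $w$.** Move $w$ to $0$ by an automorphism of $\mathbb D$. On $\{|z|\le1/3\}\subset B(w,1)$ we have $|\varphi(z)|\le CW(w)^2$, while $|\varphi(0)|=4\varepsilon^2W(w)^2$. By Cauchy's estimate,

$$
|\varphi(z)/\varphi(0)-1|\le\tfrac12\qquad\text{for }|z|<c\varepsilon^2 .
$$

The natural parameter $u=\int_0^z\sqrt\varphi\,dz$ is univalent on this disc, because its derivative takes values in a half-plane not containing $0$. By Koebe's theorem its image contains $\{|u|<4r\}$, where

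$$
r=c_1\varepsilon^3W(w)
$$

and $c_1>0$ is absolute.

For $0<r'\le4r$, let $D_{r'}\subset B(w,1)$ be the set corresponding to $\{|u|<r'\}$. On $D_{4r}$ we have $\varphi=du^2$ and

$$
c\,\varepsilon^{-1}|du|\le\omega\le C\varepsilon^{-1}|du|. \tag{12}
$$

By (F2), $\ell\cap D_{4r}$ is exactly the real diameter.

We divide the bigons surrounding $w$ into three classes:

* *small*, if $b\subset D_{2r}$;
* *intermediate*, if $b\not\subset D_{2r}$ and $b$ meets $\overline{D_r}$;
* *large*, otherwise. In this case $b\cap\overline{D_r}=\emptyset$.

**Step 3: small and intermediate bigons.** Write $\psi=p(u)\,du^2$. By (12), $|p|\le C\theta^2\varepsilon^{-2}$ on $D_{4r}$. Hence $|dp/du|\le C\theta^2\varepsilon^{-2}/r$ on $D_{2r}$.

Let $(a,b)$ be small, and let $x\in(-2r,2r)$ be a corner of largest absolute value. By (F2) applied to $\psi$, there is a point $x_0\in a$ with $p(x_0)\in[0,\infty)$. Since $|x-x_0|\le2|x|$,

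$$
\big|\operatorname{Im}\sqrt{p(x)}\big|\le|p(x)-p(x_0)|^{1/2}\le C\theta\varepsilon^{-1}(|x|/r)^{1/2}.
$$

The corners lie on opposite sides of $0$, so (12) gives $|b|_\omega\ge c|x|/\varepsilon$.

Each point is a corner of at most two bigons, and $|dv_\psi|=|\operatorname{Im}\sqrt{p(x)}|\,dx$ on the diameter. By (3), the small bigons contribute to $N(w)$ at most

$$
C\theta\int_{-2r}^{2r}\frac{dx}{\sqrt{r|x|}}\le C\theta .
$$

For the intermediate bigons, apply (11) with $\varrho=|du|/r$ on $D_{2r}$ and $\varrho=0$ elsewhere. They contribute at most $4\pi\theta$.

**Step 4: uniformizing a large bigon.** Fix one of the two components $H$ of $\mathbb D\setminus\ell$, and consider the large bigons on that side. Choose the sign of $u$ so that $H\cap D_r$ is the upper half-disc.

The sides $b$ are pairwise disjoint cross-cuts of $H$ joining the two components of $\ell\setminus\{w\}$. So the Jordan domains bounded by these bigons are nested, and are ordered by the position of a corner on $\ell$. By monotone convergence, it is enough to fix one of them, $\Omega$, bounded by $(a_0,b_0)$, and to bound the contribution of the large bigons in $\overline\Omega$ independently of $\Omega$. Note that $H\cap D_r\subset\Omega$.

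Let $\mathbb D^+=\{|\zeta|<1,\ \operatorname{Im}\zeta>0\}$, with hyperbolic density $\lambda_+$ and distance $d_+$. Let $f:\mathbb D^+\to\Omega$ be the conformal map whose boundary extension sends $[-1,1]$ onto $a_0$ and $0$ to $w$. Write $f^*\varphi=\Phi(\zeta)\,d\zeta^2$. Since $a_0$ is a regular horizontal arc, $\Phi$ extends by Schwarz reflection to a holomorphic function on $\{|\zeta|<1\}$ with $\Phi(\bar\zeta)=\overline{\Phi(\zeta)}$.

Likewise, $f^{-1}|_{H\cap D_r}$ extends by reflection in the coordinate $u$ to a univalent map $k:\{|u|<r\}\to\{|\zeta|<1\}$ with $k(0)=0$. Put $t=r|k'(0)|/8$. Then $t\le1/8$ by the Schwarz lemma, and

$$
|\Phi(0)|^{1/2}=\frac1{|k'(0)|}=\frac r{8t}. \tag{13}
$$

By Koebe's theorem the image of $k$ contains $\{|\zeta|<2t\}$. Consequently $f(it)\in D_r\subset B(w,1)$. Also, $f^{-1}(b)$ avoids $\{|\zeta|<2t\}$ for every large bigon in $\overline\Omega$.

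**Step 5: a lower bound for $t$.** The half-disc $\mathbb D^+$ contains the disc with diameter $[0,i]$. Therefore $d_+(it,i/2)\le\log(1/t)$. By the Schwarz–Pick lemma,

$$
d(w,f(\zeta))\le1+\log(1/t)+d_+(i/2,\zeta)\qquad(\zeta\in\mathbb D^+). \tag{14}
$$

Let $\zeta=\frac12e^{i\vartheta}$ with $0<\vartheta<\pi$. Then

$$
\lambda_+(\zeta)\le\frac2{\operatorname{dist}(\zeta,\partial\mathbb D^+)}=\frac4{\sin\vartheta}.
$$

Integrating along the circle gives $d_+(i/2,\zeta)\le2\log(2/\sin\vartheta)$. Using $|\varphi|\le\omega^2$, Schwarz–Pick, slow variation and (14), we get

$$
|\Phi(\zeta)|^{1/2}\le W(f(\zeta))\,\lambda_+(\zeta)\le C\,W(w)\,t^{-3/4}(\sin\vartheta)^{-5/2}.
$$

By symmetry the same bound, with $|\sin\vartheta|$, holds on the lower semicircle. The function $\log|\Phi|$ is subharmonic and $\log|\sin\vartheta|$ is integrable. Hence

$$
|\Phi(0)|^{1/2}\le C\,W(w)\,t^{-3/4}.
$$

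Together with (13) and $r=c_1\varepsilon^3W(w)$, this gives $t^{1/4}\ge c\varepsilon^3$. Thus

$$
t\ge c_2\,\varepsilon^{12} \tag{15}
$$

for an absolute constant $c_2>0$.

**Step 6: conclusion.** Let $\varrho$ be the image under $f$ of the metric $|d\zeta|/(\pi|\zeta|)$ on $\mathbb D^+\cap\{|\zeta|>t\}$, extended by zero. Its area is $\frac1\pi\log(1/t)$.

For each large bigon in $\overline\Omega$ other than $(a_0,b_0)$, the arc $f^{-1}(b)$ runs through this half-annulus from the negative to the positive real axis. So $\int_b\varrho\ge1$. By (11) and (15), these bigons contribute at most

$$
\tfrac1\pi\log(1/t)\le C\log(e/\varepsilon).
$$

Adding the two sides of $\ell$ and the bounds of Step 3 proves (a).

For (b), we have $t\ge t_0:=c_2\varepsilon_0^{12}$. Split the right side of (11) into the integrals over $B(w,R)$ and over its complement. By (14), the large bigons in $\overline\Omega$ contribute at most

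$$
\frac\theta\pi\log\frac1{t_0}+\frac1{\pi^2t_0^2}\operatorname{Area}\Big\{\zeta\in\mathbb D^+:\ d_+(i/2,\zeta)\ge R-1-\log\frac1{t_0}\Big\},
$$

where the area is Euclidean. The second term tends to $0$ as $R\to\infty$. The first term and the bounds of Step 3 tend to $0$ with $\theta$. ∎

## 6. Proofs of the continuity statements

### Proof of inequality (1)

We may assume $\psi\ne0$. By homogeneity, normalize $\|\psi\|=1$ and $\|\varphi\|+\|\varphi'\|=1$. Put $\eta=\varphi'-\varphi$ and $\delta=\|\eta\|\le1$. By symmetry it is enough to bound $i(\varphi',\psi)-i(\varphi,\psi)$ from above. If $\varphi=0$, then (6) gives the bound $\sqrt\delta$. So assume $\varphi\ne0$.

Apply Lemma 5 to $\sigma=|\varphi|+|\varphi'|+|\psi|$. Then $\int_X\omega^2\le C$, and $|\varphi|$, $|\psi|$, $|\eta|$ are all at most $\omega^2$. By Proposition 6(a), almost everywhere

$$
N\le C\log\frac{e\omega^2}{|\varphi|}\le C\log\frac{e\omega^2}{|\eta|}+C\log^+\frac{|\eta|}{|\varphi|}.
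$$

Multiply by $J(\varphi,\varphi')$ and use (5). For the first term use the bound $|\eta|$. For the second use the bound $|\varphi\eta|^{1/2}$ together with $\log^+x\le\sqrt x$. This gives

$$
N\,J(\varphi,\varphi')\le C|\eta|\log\frac{e\omega^2}{|\eta|}+C|\eta|.
$$

Jensen's inequality for the probability measure $|\eta|/\delta$ yields

$$
\int_XN\,J(\varphi,\varphi')\le C\delta\log\Big(\frac e\delta\int_X\omega^2\Big)+C\delta\le C\delta\log\frac e\delta .
$$

By Proposition 4 and Cauchy–Schwarz,

$$
i(\varphi',\psi)-i(\varphi,\psi)\le\sqrt\delta+C\tau+\frac C\tau\,\delta\log\frac e\delta .
$$

Taking $\tau=\sqrt{\delta\log(e/\delta)}$ proves (1). The joint estimate follows by changing one variable at a time. ∎

### Proof of Theorem B

Suppose the intersection numbers converge for every $\varphi_n\rightharpoonup\varphi$. Take $\varphi_n=-\psi_n$. By (6), $\|\psi_n\|\to\|\psi\|$. Together with pointwise convergence, this gives $\|\psi_n-\psi\|\to0$ by the Riesz–Scheffé lemma.

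Conversely, let $\|\psi_n-\psi\|\to0$ and $\varphi_n\rightharpoonup\varphi$. By (1), $i(\varphi_n,\psi_n)-i(\varphi_n,\psi)\to0$. It remains to show that $i(\varphi_n,\psi)\to i(\varphi,\psi)$. We may assume that $\psi\ne0$ and $\|\varphi_n\|+\|\varphi\|\le1$. We may also assume that $X$ is noncompact, since otherwise (1) applies directly.

Put $\eta_n=\varphi_n-\varphi$. Applying Cauchy–Schwarz on a large compact set and on its complement shows that

$$
\int_X|\eta_n\psi|^{1/2}\to0. \tag{16}
$$

Choose a function $\Lambda\ge1$ on $X$ that tends to infinity outside compact sets and satisfies $\int_X\Lambda|\psi|<\infty$. Let $\omega_n$ be given by Lemma 5 for $\sigma_n=|\varphi_n|+|\varphi|+\Lambda|\psi|$. Then $\int_X\omega_n^2\le M^2$ for some $M$ independent of $n$, and

$$
\frac{|\psi|}{\omega_n^2}(z)\le\Big(\inf_{B(z,1)}\Lambda\Big)^{-1}.
$$

Since the hyperbolic metric is complete, this ratio tends to $0$ outside compact subsets of $X$, uniformly in $n$.

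Let $(q_n,q_n')$ be either $(\varphi,\varphi_n)$ or $(\varphi_n,\varphi)$. It suffices to show in both cases that

$$
\limsup_{n\to\infty}\big(i(q_n',\psi)-i(q_n,\psi)\big)\le0. \tag{17}
$$

Indices with $q_n=0$ are covered by (6) and (16), so assume $q_n\ne0$. Let $N_n$ be the congestion for $(q_n,\psi,\omega_n)$. Put $\varepsilon_n=|q_n|^{1/2}/\omega_n$ and $J_n=J(q_n,q_n')$.

Fix $\varepsilon_0,\alpha\in(0,1)$. By Proposition 6(b), there is a compact set $Q\subset X$, independent of $n$, such that $N_n\le\alpha$ on $\{\varepsilon_n\ge\varepsilon_0\}\setminus Q$. We split $\int_XN_nJ_n$ into three parts, using (5) and Proposition 6(a).

* On $\{\varepsilon_n<\varepsilon_0\}$ we have $J_n\le\varepsilon_n\omega_n|\eta_n|^{1/2}$. This part is at most $CM\varepsilon_0\log(e/\varepsilon_0)$.
* The part over $\{\varepsilon_n\ge\varepsilon_0\}\setminus Q$ is at most $\alpha\|\eta_n\|\le\alpha$.
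* The remaining part is at most $C\log(e/\varepsilon_0)\int_Q|\eta_n|$, which tends to $0$.

Since $\varepsilon_0$ and $\alpha$ are arbitrary, $\int_XN_nJ_n\to0$. By (8) and (16), the upper limit in (17) is at most $\tau M\|\psi\|^{1/2}$ for every $\tau>0$. This proves (17). ∎

## 7. Sharpness

We prove (2). Let $\delta=e^{-2L}$ with $L>0$. Identify $\mathbb D$ conformally with the rectangle

$$
P=\{z=x+iy:\ 0<x<L,\ |y|<\pi/2\}.
$$

For $\beta\in\{0,\frac13\}$ put

$$
\psi=-dz^2,\qquad\varphi_\beta=-(e^z-3\beta e^{-3z})^2\,dz^2 .
$$

The leaves of $\psi$ are the vertical segments, and they have total transverse measure $L$. The leaves of $\varphi_\beta$ are the components of the level sets of

$$
v(x,y)=e^x\cos y+\beta e^{-3x}\cos3y,
$$

with transverse measure $|dv|$.

Since $\cos3y\le\cos y$ for $|y|\le\pi/2$, we have $\partial v/\partial x>0$ in $P$. On the left side, $v(0,y)$ equals $\cos y$ if $\beta=0$, and $\frac43\cos^3y$ if $\beta=\frac13$. Thus $v>0$ in $P$, while $v=0$ on the horizontal sides. So all endpoints of leaves of $\varphi_\beta$ lie on the open vertical sides. A leaf is linked with every $\psi$-leaf if it joins the two vertical sides, and with none otherwise.

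On the left side, $v$ has maximum $1+\beta$. It takes each value in $(0,1+\beta)$ exactly twice, once on each side of the real axis, and exactly one leaf starts at each of these points. Such a leaf cannot meet the real axis, where $v\ge1+\beta$. It must therefore end on the right side.

Hence the leaves joining the vertical sides have measure $2(1+\beta)$, and

$$
i(\varphi_\beta,\psi)=2(1+\beta)L,\qquad i(\varphi_{1/3},\psi)-i(\varphi_0,\psi)=\tfrac23L .
$$

On the other hand,

$$
\|\psi\|=\pi L,\qquad\|\varphi_\beta\|\le2\pi e^{2L},\qquad
\|\varphi_{1/3}-\varphi_0\|=\int_P|2e^{-2z}-e^{-6z}|\le\tfrac76\pi .
$$

Divide $\psi$ by $\pi L$, and divide both $\varphi_\beta$ by $2\pi e^{2L}$. All three differentials then lie in the unit ball, and the two rescaled $\varphi_\beta$ are at distance at most $\delta$. The intersection numbers differ by

$$
\frac{2L/3}{\sqrt{\pi L}\,\sqrt{2\pi}\,e^{L}}=\frac1{3\pi}\sqrt{\delta\log(1/\delta)} .
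$$

This completes the proof of Theorem A. ∎

## 8. The mapping by heights

Define

$$
I_X(\varphi,\varphi')=\sup_{\|\psi\|\le1}|i(\varphi,\psi)-i(\varphi',\psi)| .
$$

Theorem A bounds $I_X$ from above. The following lower bound is a quantitative form of the argument behind the heights theorem of Marden and Strebel [MS1].

**Lemma 7.** *Let $S=\|\varphi\|^{1/2}+\|\varphi'\|^{1/2}$. Then $\|\varphi-\varphi'\|^2\le S^3I_X(\varphi,\varphi')$.*

*Proof.* Put

$$
\Delta^2=\int_X\min_\pm\big|\sqrt\varphi\pm\sqrt{\varphi'}\big|^2=\|\varphi\|+\|\varphi'\|-2\int_XJ(\varphi,-\varphi').
$$

Since $J(\varphi,-\varphi')=J(\varphi',-\varphi)$, (6) and homogeneity give

$$
\Delta^2\le\big[i(\varphi,-\varphi)-i(\varphi',-\varphi)\big]+\big[i(\varphi',-\varphi')-i(\varphi,-\varphi')\big]\le S\,I_X(\varphi,\varphi').
$$

Factoring $\varphi-\varphi'$ as a difference of squares and applying Cauchy–Schwarz gives $\|\varphi-\varphi'\|\le S\Delta$. ∎

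We use the following result of Šarić; see [Š1, Theorem 1.6], [Š2, Theorem 1.1] and [Š3, §2, Lemma 2.1]. A $K$-quasiconformal homeomorphism $f:X\to Y$ induces a bijection $f_\#:A(X)\to A(Y)$ such that $\mu_{f_\#\varphi}$ is the image of $\mu_\varphi$ under the boundary map of a lift of $f$. Moreover,

$$
K^{-1}\|\varphi\|\le\|f_\#\varphi\|\le K\|\varphi\|.
$$

*Proof of Corollary C.* The boundary map is equivariant and preserves linking, so $i(f_\#\varphi,f_\#\psi)=i(\varphi,\psi)$. Every element of the unit ball of $A(Y)$ has the form $f_\#\psi$ with $\|\psi\|\le K$. Hence

$$
I_Y(f_\#\varphi,f_\#\varphi')\le\sqrt K\,I_X(\varphi,\varphi').
$$

Lemma 7 on $Y$ and Theorem A on $X$ now give

$$
\|f_\#\varphi-f_\#\varphi'\|^2\le(2\sqrt K)^3\sqrt K\,I_X(\varphi,\varphi')\le CK^2\,\Theta(\|\varphi-\varphi'\|).\qquad∎
$$
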